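\documentclass[preprint, 12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ibr}{\mathrm{IBr}_p}
\newcommand{\ipi}{\mathrm{I}_{\pi}}
\newcommand{\OO}{\mathbf{O}}

\begin{document}

\begin{frontmatter}

\title{Counting lifts of Brauer characters by their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossey and Lewis proved that if $p$ is odd, then an irreducible Brauer character of a $p$-solvable group with abelian vertex $Q$ has at most $|Q|$ lifts. We give a proof in a few lines, using only Hall subgroups, Mackey's formula and Frobenius reciprocity. It applies to every prime and every vertex. A second count with the same induced character recovers their bound $|Q:Q'|$ for $\pi$-partial characters when $2 \in \pi$ and $Q \le \OO_{\pi\pi'}(G)$.
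\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $p$ be a prime and let $G$ be a finite $p$-solvable group. For a character $\chi$ of $G$, write $\chi^o$ for its restriction to the $p$-regular elements. A {\it lift} of an irreducible Brauer character $\varphi \in \ibr(G)$ is a character $\chi \in \irr(G)$ with $\chi^o = \varphi$. A {\it vertex} for $\varphi$ is a Sylow $p$-subgroup $Q$ of a subgroup $U$ such that $\varphi$ is induced from a Brauer character of $U$ of $p'$-degree.

Cossey \cite{bounds} conjectured that $\varphi$ has at most $|Q:Q'|$ lifts, and he proved this for groups of odd order. The main theorem of Cossey and Lewis \cite[Theorem 1]{CL} is the case where $p$ is odd and $Q$ is abelian. They show that the generalized vertices of a lift are conjugate, and then they bound by induction the number of lifts having each generalized vertex. Cossey, Lewis and Navarro \cite{CLN} obtained the abelian case for all primes as a corollary of a theorem on normal vertices. More recently, Zhang, Chang and Jin \cite{ZCJ} treated the case where $p$ is odd and $KQ$ is normal in $G$ for some normal $p'$-subgroup $K$.

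In this paper, we show that the bound $|Q|$ comes from comparing degrees, and that it needs no hypothesis on $p$ or on $Q$.

\begin{thm}\label{thmA}
Let $p$ be any prime, and let $G$ be a $p$-solvable group. If $\varphi \in \ibr(G)$ has vertex $Q$, then $\varphi$ has at most $|Q|$ lifts.
\end{thm}

To prove this, we write down a character of degree $|Q|\varphi(1)$ that has every lift as a constituent. The argument, given in Section \ref{count}, uses no induction on $|G|$, no Clifford theory and no special characters. The results of \cite{CL} on generalized vertices are neither used nor reproved here.

The most general form of the theorem of Cossey and Lewis is stated for Isaacs' $\pi$-partial characters, and it also allows certain nonabelian vertices \cite[Theorem 4.4]{CL}. It is contained in the following result. Sections \ref{factored} and \ref{nonab} are needed only for part (b).

\begin{thm}\label{thmB}
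Let $G$ be a $\pi$-separable group, and let $\varphi \in \ipi(G)$ have vertex $Q$. Then $\varphi$ has at most $|Q:Q'|$ lifts in each of these cases:
\begin{enumerate}
\item[(a)] $Q$ is abelian;
\item[(b)] $2 \in \pi$ and $Q \le \OO_{\pi\pi'}(G)$.
\end{enumerate}
\end{thm}

Our argument draws on two older ideas. The first is Fong's \cite{Fong}: the projective indecomposable character $\Phi_\varphi$ of a $p$-solvable group is induced from a $p$-complement and has degree $|G|_p\,\varphi(1)_{p'}$ (see \cite[Corollary 10.14]{blocks}). This degree equals $|Q|\varphi(1)$, so Theorem \ref{thmA} can also be deduced from Fong's formula, although we have not seen this noted. Our proof does without Fong's theorem, since we never need to identify the character that we induce. The second idea is to count constituents of equal degree. It is used in \cite[Lemma 2.3]{CLN} and \cite{Lewis} to bound the number of characters of a subgroup that induce a given character.

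\section{Counting lifts}\label{count}

Let $\pi$ be a set of primes. From now on $G$ is a finite $\pi$-separable group, and $\chi^o$ is the restriction of a character $\chi$ to the $\pi$-elements of $G$. The functions $\chi^o$ are the {\it $\pi$-partial characters} of $G$. One of them is {\it irreducible} if it is not a sum of two others, and $\ipi(G)$ is the set of irreducible ones. Induction is defined by the usual formula, so $(\psi^o)^G = (\psi^G)^o$ for every character $\psi$ of a subgroup.

A {\it vertex} for $\varphi \in \ipi(G)$ is a Hall $\pi'$-subgroup $Q$ of a subgroup $U$ such that $\varphi = \kappa^G$ for some $\kappa \in \ipi(U)$ of $\pi$-degree. We write $L_\varphi$ for the set of $\chi \in \irr(G)$ with $\chi^o = \varphi$. When $\pi = p'$, the Fong--Swan theorem gives $\ipi(G) = \ibr(G)$, and these definitions agree with those in the introduction.

The next result contains Theorem \ref{thmA} and Theorem \ref{thmB}(a).

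\begin{theorem}\label{main}
If $\varphi \in \ipi(G)$ has vertex $Q$, then $|L_\varphi| \le |Q|$.
\end{theorem}

\begin{proof}
Write $\varphi = \kappa^G$, where $\kappa \in \ipi(U)$ and $Q$ is a Hall $\pi'$-subgroup of $U$. Let $H$ be a Hall $\pi$-subgroup of $U$, so that $|U:H| = |Q|$. Since $H$ consists of $\pi$-elements, $\alpha = \kappa_H$ is an ordinary character of $H$, and
$$\alpha^G(1) = |U:H|\,|G:U|\,\kappa(1) = |Q|\,\varphi(1).$$
Let $\chi \in L_\varphi$. Then $\chi_H = \varphi_H = (\kappa^G)_H$, and by Mackey's formula this is the sum of $\alpha$ and a character or zero. Frobenius reciprocity gives
$$[\chi, \alpha^G] = [\chi_H, \alpha] \ge [\alpha,\alpha] > 0.$$
Thus every lift is an irreducible constituent of $\alpha^G$. Each lift has degree $\varphi(1)$, so $|L_\varphi|\,\varphi(1) \le |Q|\,\varphi(1)$.
\end{proof}

Mackey's formula is applied here to an ordinary character $\psi$ of $U$ with $\psi^o = \kappa$. It also holds for Brauer characters, so the proof can be read directly in that setting, without the Fong--Swan theorem. Equality holds in Theorem \ref{main} when $G = Q$ is an abelian $\pi'$-group.

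\section{Factored characters}\label{factored}

For Theorem \ref{thmB}(b), we need one fact about the restriction of a lift to a normal subgroup. Recall that $\chi \in \irr(G)$ is {\it $\pi$-special} if $\chi(1)$ is a $\pi$-number and the irreducible constituents of its restrictions to subnormal subgroups all have determinantal order a $\pi$-number. An irreducible character is {\it factored} if it is the product of a $\pi$-special and a $\pi'$-special character. It is immediate from the definition that the irreducible characters of a $\pi'$-quotient are $\pi'$-special, and that a $\pi'$-special character has every normal $\pi$-subgroup in its kernel.

We use the following published results about a $\pi$-separable group $G$. A general reference for this theory is \cite{solvable}.

\begin{enumerate}
\item[(F1)] If $K$ is a normal Hall $\pi$-subgroup of $G$, then every $G$-invariant character in $\irr(K)$ has a $\pi$-special extension to $G$ \cite{Gaj}.

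\item[(F2)] If $P$ is a normal $\pi'$-subgroup of $G$, then inflation identifies $\ipi(G/P)$ with $\ipi(G)$ \cite{pisep}. In particular, if $G = PC$ for a subgroup $C$, then $G/P \cong C/(C \cap P)$, so the members of $\ipi(G)$ restrict irreducibly to $C$.

\item[(F3)] If $2 \in \pi$ and a $\pi'$-special character of $G$ restricts irreducibly to a subgroup, then the restriction is $\pi'$-special \cite[Theorem A]{induct}.

\item[(F4)] If $\chi \in \irr(G)$, $N \lhd G$ and the irreducible constituents of $\chi_N$ are factored, then $\chi$ is induced from a factored character of a subgroup containing $N$. (One may take the normal nucleus of \cite[Section 2]{navvert}.)
\end{enumerate}

Part (a) of the next lemma is due to Navarro \cite[Lemma 2.1]{newnav} when $\pi = p'$, and both parts are implicit or explicit in \cite{CL}. We include a proof so that nothing here depends on that paper.

\begin{lemma}\label{linear}
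Assume that $2 \in \pi$, and let $\chi \in \irr(G)$ with $\chi^o \in \ipi(G)$.
\begin{enumerate}
\item[(a)] If $\chi$ is $\pi'$-special, then $\chi$ is linear.
\item[(b)] If $N \lhd G$ and the irreducible constituents of $\chi_N$ are factored, then they have $\pi$-degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hypotheses pass to $G/\ker\chi$, so we may assume that $\chi$ is faithful. Let $P = \OO_{\pi'}(G)$, let $S$ be a Hall $\pi$-subgroup of $\OO_{\pi'\pi}(G)$, and put $C = \mathbf{N}_G(S)$. The Frattini argument gives $G = PC$. By (F2), $(\chi_C)^o$ is irreducible, and hence so is $\chi_C$. By (F3), $\chi_C$ is $\pi'$-special, so $S \le \ker\chi = 1$. Therefore $G = P$ is a $\pi'$-group. Now $\chi^o = \chi(1)(1_G)^o$, and irreducibility forces $\chi(1) = 1$.

(b) By (F4), we have $\chi = (\sigma\tau)^G$, where $\sigma$ is a $\pi$-special and $\tau$ is a $\pi'$-special character of a subgroup containing $N$. A decomposition of $\tau^o$ would give one of $\chi^o = (\sigma^o\tau^o)^G$, so $\tau$ is linear by (a). Thus $\sigma\tau$ has $\pi$-degree, and so do the irreducible constituents of $(\sigma\tau)_N$. Every irreducible constituent of $\chi_N$ is conjugate to one of these.
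\end{proof}

\section{Nonabelian vertices}\label{nonab}

We now return to the character $\alpha^G$ of Section \ref{count}. In place of degrees, we compare multiplicities on the subgroup $\OO_\pi(G)Q'$. This proves Theorem \ref{thmB}(b).

\begin{theorem}\label{second}
Assume that $2 \in \pi$. If $\varphi \in \ipi(G)$ has a vertex $Q \le \OO_{\pi\pi'}(G)$, then $|L_\varphi| \le |Q:Q'|$.
\end{theorem}

\begin{proof}
Let $K = \OO_\pi(G)$, and take $(U,\kappa)$ as in the definition of the vertex $Q$. Since $|UK:U|$ is a $\pi$-number, we may replace $(U,\kappa)$ by $(UK,\kappa^{UK})$ and assume that $K \le U$. Choose $H$ and $\alpha$ as in the proof of Theorem \ref{main}, and put $\Psi = \alpha^G$. We know that every lift of $\varphi$ is a constituent of $\Psi$. As $H$ is a $\pi$-group, $\Psi$ vanishes off the $\pi$-elements. Also $K \le H$, so for $x \in K$ we have
$$\Psi(x) = \frac{1}{|H|}\sum_{g \in G} \kappa(x^g) = |U:H|\,\varphi(x) = |Q|\,\varphi(x).$$

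Let $\theta \in \irr(K)$ be a constituent of $\kappa_K$, and let $e = [\varphi_K,\theta]$, which is positive. By Clifford's theorem, applied to a lift of $\kappa$, the stabilizer of $\theta$ in $U$ has index dividing the $\pi$-number $\kappa(1)$. After replacing $\theta$ by a $U$-conjugate, we may therefore assume that $Q$ fixes $\theta$. Let $T$ be the stabilizer of $\theta$ in $G$, and put $N = T \cap \OO_{\pi\pi'}(G)$. Then $KQ \le N \lhd T$, and $N/K$ is a $\pi'$-group. By (F1), $\theta$ has a $\pi$-special extension $\hat\theta$ to $N$. Put $D = KQ'$ and $\mu = \hat\theta_D \in \irr(D)$.

Let $\chi \in L_\varphi$. Since $\chi_K = \varphi_K$, the character $\chi$ has a Clifford correspondent $\xi \in \irr(T \mid \theta)$, and $\xi_K = e\theta$. Also, $\xi^o$ is irreducible because it induces $\varphi$. By Gallagher's theorem, the irreducible constituents of $\xi_N$ have the form $\hat\theta\beta$ with $\beta \in \irr(N/K)$, so they are factored. By Lemma \ref{linear}(b), each such $\beta$ is linear, and hence trivial on $D$. Thus $\xi_D = e\mu$, and so $[\chi_D,\mu] \ge e$.

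All $\pi$-elements of $D$ lie in $K$, and $|D:K| = |Q'|$. Summing over the lifts, we obtain
$$e\,|L_\varphi| \le [\Psi_D,\mu] = \frac{1}{|D|}\sum_{x \in K} |Q|\,\varphi(x)\overline{\theta(x)} = e\,|Q:Q'|. \qedhere$$
\end{proof}

The hypothesis $2 \in \pi$ enters only through Lemma \ref{linear}, where it is necessary. For $G = \mathrm{GL}_2(3)$ and $\pi = 2'$, the faithful irreducible characters of degree $2$ are lifts, yet they restrict irreducibly to the normal quaternion subgroup of order $8$ (compare the example in \cite{CL}). For a nonabelian vertex not covered by Theorem \ref{second}, our argument gives the bound $|Q|$, and we make no claim about the conjectured bound $|Q:Q'|$.

\end{document}
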